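# Interaction corrections to thermal magnetotransport in disordered metals: a Wiedemann–Franz law for the Hall components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study electron-electron interaction corrections to heat transport in a diffusive metal of arbitrary shape in a perpendicular magnetic field. Within the nonlinear sigma model, we show that the Hall components obey the Wiedemann–Franz law to all orders in the inverse conductance and for any interaction strength. The longitudinal components violate the law already at first order. At that order we express the full multi-terminal thermal conductance through two classical propagators. Heat exchange by the collective modes is governed by a unitary operator, and its contribution to the thermal Hall effect is a winding number, which we prove to vanish. For an infinite two-dimensional system we find the longitudinal violation beyond logarithmic accuracy, at any Hall angle. In a sample shorter than the range of thermal charge fluctuations, the Coulomb logarithm is cut off by the sample length and its temperature dependence changes sign.

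## I. Introduction

For elastically scattered electrons, the thermal and electrical conductivity tensors are related by the Wiedemann–Franz law,

$$\hat\kappa=\mathrm L_0T\hat\sigma,\qquad \mathrm L_0=\frac{\pi^2}{3e^2}.\tag{1.1}$$

In a disordered metal, interactions give singular corrections to both tensors. Castellani *et al.* [1] found that the renormalization-group logarithms respect Eq. (1.1). Later calculations [2–4] found a further term, due to the long-range Coulomb force, that does not.

Catelani and Aleiner [5] explained this term using a kinetic equation with explicit energy conservation. In their theory, heat is also carried by neutral bosons, while "ghost" bosons remove the states already counted as electron-hole pairs. In two dimensions and for $T\tau\ll\hbar$, their singlet-channel result is, with logarithmic accuracy,

$$\Delta\kappa_s\simeq\frac{T}{12\hbar}\ln\frac{\hbar Dk^2}{T}.\tag{1.2}$$

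Here $\Delta\kappa=\kappa_{xx}-\mathrm L_0T\sigma_{xx}$, $\tau$ is the elastic time, $D$ is the diffusion constant and $k$ is the inverse screening length.

Equation (1.2) has since been confirmed by other methods [6,7], and shown to survive the one-loop renormalization-group flow [8]. The theory has been extended to Zeeman splitting [9] and to quantum dots [10]. These results concern infinite or zero-dimensional systems, with no Hall effect.

The Hall components are a natural next test, because $\sigma_{xy}$ has no interaction correction in the diffusive regime [11]. Niven and Smith [3] proposed calculating the correction to $\kappa_{xy}$, but we know of no such calculation. The treatment in Ref. [12] concerns semiclassical electron-electron collisions.

The answer is not obvious. The modes responsible for Eq. (1.2) are overdamped plasmons, which become chiral at an edge in a magnetic field. The local heat current also contains magnetization currents [13], which were set aside in Ref. [5].

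We deal with both difficulties by working in a bounded sample, where only currents through contacts or complete cross sections are needed. This gives a first-order formula for any geometry and Hall angle, which contains the diffusive thermal conductivity of Ref. [5] as a special case. It also leads to an all-order result for $\kappa_{xy}$.

We set $\hbar=k_B=1$ and restore $\hbar$ in Sec. IV. Section II explains the structure of the problem with a simple model. Section III states the general formula, and Sec. IV summarizes the results. The derivations are in Secs. V and VI, with auxiliary identities in the Appendices.

## II. Structure of the heat balance: a fluctuating conductor

### A. Heat exchange and unitarity

We begin with the quasi-static form of Rytov's fluctuational electrodynamics [14]. Its application to heat conduction inside a dissipative body is discussed in Ref. [15].

Let $\hat s=\hat\sigma/e^2$ be a local conductivity and $\Gamma$ its Hermitian part. A fluctuation $\mu$ of the electrochemical potential induces a density $C\mu$, where $C$ is a real symmetric capacitance operator. The equations of motion are

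$$-i\omega C\mu+\nabla\cdot\mathbf j=0,\qquad \mathbf j=-\hat s\nabla\mu+\boldsymbol\xi,\qquad
\langle\xi_i\xi_j^*\rangle_\omega=\omega\,\mathcal N\,\Gamma_{ij}\,\delta(\mathbf r-\mathbf r').\tag{2.1}$$

Here $\mathcal N=1+2N$, and $N(\omega,\mathbf r)$ is the Planck function at the local temperature.

The boundary consists of contacts, where $\mu=0$, and insulating edges. We write $(\chi_1,\chi_2)=\int\chi_1\chi_2\,d\mathbf r$ and define the operator $\mathcal L$ by

$$(\chi_1,\mathcal L\chi_2)=\int\partial_i\chi_1\,s_{ij}\,\partial_j\chi_2\,d\mathbf r .\tag{2.2}$$

Test functions vanish on the contacts. The condition of zero normal current at insulating edges is then built into Eq. (2.2). The solution of Eq. (2.1) is $\mu=\mathcal G\nabla^\dagger\boldsymbol\xi$, with $\mathcal G=(\mathcal L-i\omega C)^{-1}$.

In terms of $\mathbf a=\Gamma^{-1/2}\boldsymbol\xi/2$, the local Joule power $-\mathrm{Re}\,\nabla\mu^*\cdot\mathbf j$ equals $|S\mathbf a|^2-|\mathbf a|^2$, where

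$$S=1-2\,\Gamma^{1/2}\nabla\mathcal G\nabla^\dagger\Gamma^{1/2}.\tag{2.3}$$

The operator $S$ is unitary, because $\mathcal G^{-1}+\mathcal G^{\dagger-1}=2\nabla^\dagger\Gamma\nabla$. The mean power deposited at $\mathbf r$ is therefore

$$P(\mathbf r)=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\int d\mathbf r'\,\mathcal T(\mathbf r,\mathbf r')\,[N(\mathbf r')-N(\mathbf r)],\qquad \mathcal T=\sum_{ij}|S_{ij}(\mathbf r,\mathbf r')|^2 .\tag{2.4}$$

Unitarity also gives the conservation law

$$\int d\mathbf r'\,[\mathcal T(\mathbf r,\mathbf r')-\mathcal T(\mathbf r',\mathbf r)]=0 .\tag{2.5}$$

### B. Bulk and edge contributions

We define a normalized thermal average by

$$\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\partial_TN\,(\cdots)=\frac{\pi T}{6}\langle\cdots\rangle_T .\tag{2.6}$$

In a $d$-dimensional bulk, the gradient expansion of Eq. (2.4) gives $\kappa=(\pi T/6)\langle\mathcal B\rangle_T$, with $\mathcal B=(2d)^{-1}\int r^2\mathcal T\,d^dr$.

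For $d=2$, let $s_\pm$ be the conductivities for the two circular polarizations. Put $\Gamma_\pm=\mathrm{Re}\,s_\pm$, $s=(s_++s_-)/2$ and $t(q)=sq^2\mathcal G(q)$. In the circular basis,

$$S_{\pm\pm}=1-\Gamma_\pm t/s,\qquad S_{\pm\mp}=-\sqrt{\Gamma_+\Gamma_-}\;e^{\mp2i\varphi_{\mathbf q}}\,t/s,$$

where $\varphi_{\mathbf q}$ is the polar angle of $\mathbf q$. Parseval's identity gives

$$\mathcal B=\frac1{2\pi}\int\frac{dq}{q}\left[\frac{(\mathrm{Re}\,s)^2}{|s|^2}\,|q\partial_qt|^2+2\Theta\,|t|^2\right],\qquad \Theta=\frac{\Gamma_+\Gamma_-}{|s|^2}\le1 .\tag{2.7}$$

Where $\omega C\ll|s|q^2$ we have $t=1$, so each unit of $\ln q$ contributes $(T/6)\langle\Theta\rangle_T$ to $\kappa$. This is the origin of the logarithm (1.2).

For a Drude conductivity, $\Theta=1/(1+\omega^2\tau^2)$ in any magnetic field. Its average is the function $g_1(2\pi T\tau)$ that multiplies the Coulomb logarithm in Ref. [5], which checks the model. From now on $T\tau\ll1$, so $\hat s$ is real, $\Gamma=s$ and $\Theta=1$.

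The bulk kernel $\mathcal T$ is symmetric, so in this model a thermal Hall effect can arise only at an edge. The model is incomplete: Eq. (2.7) diverges at large $q$, and interference corrections to electron diffusion are absent. The microscopic theory repairs both defects.

## III. Final form of the thermal conductance and physical processes

We consider a diffusive conductor with density of states $\nu$ and

$$s_{ij}=s\,\delta_{ij}+s_H\,\epsilon_{ij},\qquad s=\nu D .$$

The Hall angle $\theta_H=\arctan(s_H/s)$ is arbitrary for $d=2$. For $d=1,3$ we take $s_H=0$.

We assume $T\tau\ll1$, a dimensionless longitudinal conductance $g\gg1$, ideal reservoirs and an unretarded interaction. Zeeman splitting is neglected. Cooperons are omitted, as in Ref. [5]; a weak orbital field suppresses them.

The singlet ($\rho$) and triplet ($\sigma$) bosons and the ghost ($g$) have capacitances

$$C^\rho=\Big[V+\frac{1+F_0^\rho}{\nu}\Big]^{-1},\qquad C^\sigma=\frac{\nu}{1+F_0^\sigma},\qquad C^g=\nu .\tag{3.1}$$

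Here $V$ is the Coulomb operator in the presence of any electrodes, and $F_0^{\rho,\sigma}>-1$ are Landau parameters. Each $C^\alpha$ defines $\mathcal G^\alpha$, $S^\alpha$ and $\mathcal T^\alpha$ as in Sec. II. We write $\mathcal D=\mathcal G^g$ and $R^\alpha=\mathcal G^\alpha-\mathcal D$.

The geometry also enters through characteristic potentials, as in the noninteracting theory [16]. The function $u_b$ solves $\mathcal Lu_b=0$, equals 1 on contact $b$, and vanishes on the other contacts. The function $v_a$ is defined in the same way with $\mathcal L^T$, that is, in the reversed field.

Let $G_{ab}$ and $\mathcal K_{ab}$ be the charge and heat currents entering from contact $a$, per unit voltage and temperature applied to contact $b$. To first order in $1/g$,

$$\frac{G_{ab}}{e^2}=(v_a,\mathcal Lu_b)+\sum_\alpha\int_0^{\sim1/\tau}\frac{d\omega}{\pi}\,\frac{\partial_\omega(\omega\mathcal N)}{\omega}\,\mathcal A^\alpha_{ab},\tag{3.2}$$

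$$\boxed{\;\mathcal K_{ab}-\mathrm L_0T\,G_{ab}=\frac{\pi T}{6}\sum_\alpha\Big\langle\mathcal B^\alpha_{ab}+\tfrac23\,\mathcal A^\alpha_{ab}\Big\rangle_T\;}\tag{3.3}$$

The sums run over the singlet and the three triplets. The kernels are

$$\mathcal B^\alpha_{ab}=\iint d\mathbf r\,d\mathbf r'\;v_a(\mathbf r)\,[\mathcal T^\alpha-\mathcal T^g](\mathbf r,\mathbf r')\,[u_b(\mathbf r)-u_b(\mathbf r')],\tag{3.4}$$

$$\begin{aligned}\mathcal A^\alpha_{ab}&=\mathrm{Re\,Tr}\big\{[\mathcal L,v_a]\,\mathcal D\,[\mathcal L,u_b]\,R^\alpha\big\}\\
&=-4s^2\,\mathrm{Re}\iint d\mathbf r\,d\mathbf r'\;\partial_iv_a(\mathbf r)\,\partial'_ju_b(\mathbf r')\,\mathcal D(\mathbf r,\mathbf r')\,\partial_i\partial'_jR^\alpha(\mathbf r',\mathbf r).\end{aligned}\tag{3.5}$$

The kernel $\mathcal B$ describes the emission and reabsorption of collective fluctuations. It is exactly the result of Sec. II minus its noninteracting value. The ghost subtraction of Ref. [5] thus holds in any geometry, without a gradient expansion.

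The kernel $\mathcal A$ describes elastic scattering. Equation (3.2) is the Altshuler–Aronov correction, whose form in finite conductors is known [17]. The term $\frac23\mathcal A$ in Eq. (3.3) comes from its energy dependence.

## IV. Summary of the results for the thermal conductivity tensor

### A. Hall components

In two dimensions, to every order in $1/g$ and for any Hall angle and interaction strength,

$$\boxed{\;\kappa_{xy}=\mathrm L_0T\,\sigma_{xy}\;}\tag{4.1}$$

and neither side is renormalized.

This is a statement about the perturbative expansion of the diffusive sigma model. It does not cover terms that vanish with $T\tau$, or instanton terms exponentially small in $g$.

The all-order derivation (Sec. VI D) assumes the separation of scales that defines a conductivity: a wide sample is in local equilibrium, and its opposite edges are independent. It also uses a regularization that allows shifts of loop momenta, such as dimensional regularization. At first order we give an independent proof that needs no regularization (Sec. VI C).

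One consequence is that the longitudinal Lorenz ratio is a ratio of two tangents:

$$\frac{\kappa_{xx}}{\mathrm L_0T\sigma_{xx}}=\frac{\sigma_{xy}/\sigma_{xx}}{\kappa_{xy}/\kappa_{xx}} .\tag{4.2}$$

### B. Longitudinal component in an infinite system

We write $\Delta\kappa=\Delta\kappa_s+3\Delta\kappa_t$. For $V=2\pi e^2/q$ and $k=2\pi\nu e^2$, the first-order result is

$$\Delta\kappa_s=\frac{T}{12\hbar}\Big[\ln\frac{\hbar Dk^2}{T}-c_\infty\Big],\qquad c_\infty=\frac83-\gamma+\frac{\zeta'(2)}{\zeta(2)}\approx1.519,\tag{4.3}$$

where $\gamma$ is Euler's constant. The terms omitted from the bracket vanish as $T\to0$.

The magnetic field enters only through $D$, which is $D_0/(1+\omega_c^2\tau^2)$ in the Drude model. The triplet term is independent of the orbital field and keeps the value found in Ref. [5]:

$$\Delta\kappa_t=\frac{T}{12\hbar}\ln(1+F_0^\sigma)-\frac{T}{18\hbar}\Big[1-\frac{\ln(1+F_0^\sigma)}{F_0^\sigma}\Big].\tag{4.4}$$

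The constant in Eq. (4.3) is of the same order as the whole triplet term. Equations (4.3) and (4.4) together determine $\Delta\kappa$ through order $T/\hbar$.

### C. Finite samples

Equation (4.3) requires a sample larger than $\ell_p=\hbar Dk/T$. This length is about 0.4 mm for a suspended film of 1 kΩ per square at 1 K.

Consider instead an ungated thin Corbino ring whose contacts are a distance $\ell$ apart, with $\sqrt{\hbar D/T}\ll\ell\ll\ell_p$. The violation per square is

$$\Delta\kappa_s=\frac{T}{12\hbar}\Big[\ln\frac{T\ell^2}{\hbar D}-c_\ell\Big],\qquad c_\ell=2\ln2\pi-\gamma-\frac56-\frac{\zeta'(2)}{\zeta(2)}\approx2.835 .\tag{4.5}$$

Both the temperature and the field dependence of $\Delta\kappa_s/T$ are opposite to those in Eq. (4.3). On cooling, $\Delta\kappa_s/T$ therefore passes through a maximum at $T\sim\hbar Dk/\ell$, provided this temperature lies in the diffusive regime. With logarithmic accuracy, the maximum is $\ln(k\ell)/12\hbar$.

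## V. Derivation of the thermal conductance

### A. The action

We start from the Keldysh sigma model [18], including the topological term [19]:

$$i\mathcal S=-\frac\pi8\mathrm{Tr}\big[s(\nabla Q)^2-s_H\epsilon_{ij}Q\,\partial_iQ\,\partial_jQ-4\nu(\partial_t+i\phi+i\eta\sigma_x)Q\big]+2i\!\int\! dt\,\big(\eta,(V_\rho^{-1}+\nu)\phi\big).\tag{5.1}$$

Here $Q^2=1$, the fields $\phi$ and $\eta$ are the classical and quantum potentials, and $V_\rho=V+F_0^\rho/\nu$. The trace includes space, time, Keldysh and spin indices. We treat the singlet channel first and drop its label.

We use the Dyson–Maleev coordinates [20], which have unit Jacobian:

$$Q=\begin{pmatrix}1-hz&2h-hzh\\ z&-1+zh\end{pmatrix}.\tag{5.2}$$

Both $h$ and $z$ are matrices in time. On a contact, $z=0$ and $h=1-2f$, with $f$ the Fermi function of the reservoir. After the spin trace, the first term of Eq. (5.1) becomes

$$-\pi\,\mathrm{Tr}\Big\{\partial_iz\,s_{ij}\,\partial_jh+\nu z[\partial_t+i\phi,h]+\frac s2(z\nabla h)^2-i\nu\eta\,(z+2h-hzh)\Big\}.\tag{5.3}$$

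The Hall conductivity now appears only in the bilinear form (2.2). Its term is a total derivative, which contributes only on insulating edges.

### B. Fluctuations and propagators

At zeroth order, $z=0$ and $h=h(\epsilon,\mathbf r)$ with $\mathcal Lh=0$. We denote by $\delta h(\epsilon)$ the fluctuation of the matrix element between energies $\epsilon_\pm=\epsilon\pm\omega/2$. With $h_\pm=h(\epsilon_\pm)$, we define

$$Y=h_+-h_-,\qquad X=1-h_+h_-,\qquad E=\epsilon_+h_++\epsilon_-h_- .$$

These functions satisfy

$$\int Y\,d\epsilon=2\omega,\qquad\int X\,d\epsilon=2\omega\mathcal N,\qquad\int EY\,d\epsilon=2\omega^2\mathcal N .\tag{5.4}$$

The second relation defines $\mathcal N(\omega,\mathbf r)$, which is odd in $\omega$ and equals $\coth(\omega/2T)$ in local equilibrium. The third follows from $EY=\epsilon_+(h_+^2-1)-\epsilon_-(h_-^2-1)+\omega X$.

For any function $f$ we write $M_f=s\nabla^\dagger f\nabla$. A bar denotes the Fourier component at $-\omega$, and $\int_\omega=\int_{-\infty}^{\infty}d\omega/2\pi$.

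At linear order, varying Eq. (5.3) with respect to $h$ gives $z=\psi(t)\delta(t-t')$, with

$$\psi=2i\nu\,\mathcal D^\dagger\eta .\tag{5.5}$$

Varying with respect to $z$ gives

$$\mathcal D^{-1}\delta h=i\nu Y\phi+i\nu X\eta-s\,(\nabla h_+\cdot\nabla h_-)\,\psi .$$

By Eqs. (5.5) and (A4), the last two terms equal $(M_X-\frac12\mathcal D^{-1}X)\psi$. Hence

$$\delta h=i\nu\,\mathcal DY\phi+\mathcal DM_X\psi-\tfrac12X\psi .\tag{5.6}$$

It is convenient to introduce the field $K=\nu\mathcal D\phi$. Appendix B shows that

$$\langle K\bar\psi\rangle=\frac{R}{i\omega},\qquad\langle\psi\bar K\rangle=\frac{iR^\dagger}{\omega},\qquad\langle K\bar K\rangle=\frac{RM_{\mathcal N}R^\dagger}{\omega},\qquad\langle\psi\bar\psi\rangle=0 .\tag{5.7}$$

### C. Heat balance

We now average the equation of motion obtained by varying $z$, keeping terms of second order in the fluctuations. Contractions that contain no interaction line vanish by causality, and so does $\langle z\rangle$. This leaves $\mathcal L\langle h\rangle+\mathrm{St}=0$, with

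$$\mathrm{St}=i\nu\langle[\phi,\delta h]\rangle+s\langle\nabla\delta h\,\psi\,\nabla h+\nabla h\,\psi\,\nabla\delta h\rangle+i\nu\langle\delta h\,\eta\,h+h\,\eta\,\delta h\rangle .\tag{5.8}$$

On a contact, $h$ does not fluctuate, $z=0$, and the pinned potential carries no field energy. The heat flux there is $-\hat s\nabla\mathcal U$, where $\mathcal U=-\frac12\int d\epsilon\,\epsilon\,[\langle h\rangle-\mathrm{sgn}\,\epsilon]$. Green's identity then gives the heat current entering from contact $a$:

$$I_a=(v,\mathcal L\,\mathcal U)-\mathcal W,\qquad \mathcal W=\frac12\int d\epsilon\;\epsilon\,(v,\mathrm{St}),\qquad v=v_a .\tag{5.9}$$

Since $\mathcal L^Tv=0$, the first term depends only on the values of $\mathcal U$ on the contacts. It is therefore the noninteracting current, and we need not solve for $\langle h\rangle$.

The first term of Eq. (5.8) contributes $-\frac{i\nu}{2}\int_\omega\omega\langle(\bar\phi,v\int\delta h\,d\epsilon)\rangle$ to $\mathcal W$. By Eqs. (5.4) and (5.6), this is

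$$\mathcal W_1=\nu\int_\omega\omega^2\Big\langle\big(\bar\phi,\;v\,[K-i\mathcal DM_{\mathcal N}\psi+\tfrac i2\mathcal N\psi]\big)\Big\rangle .\tag{5.10}$$

In the other two terms only the part $i\nu\mathcal DY\phi$ of $\delta h$ survives the average. Eliminating $\eta$ with Eq. (5.5), we find

$$\mathcal W_2=\frac14\int_\omega\int d\epsilon\,\big\langle\big(\bar\psi,\,[\mathcal D^{-1}vE+2sv\,\nabla E\cdot\nabla]\,\delta h\big)\big\rangle .$$

Because $\mathcal LE=0$, Eq. (A2) turns the square bracket into $[\mathcal L,v]E+vE\,\mathcal D^{-1}$. The second piece gives $\frac{i\nu}{2}\int_\omega\omega^2\langle(\bar\psi,v\mathcal N\phi)\rangle$. It cancels the last term of Eq. (5.10) after $\omega\to-\omega$.

In the first piece we substitute $i\nu\mathcal DY\phi=iYK-i\mathcal D[\mathcal L,Y]K$ and use Eq. (5.7). The remainder of $\mathcal W_2$ is then

$$\frac12\int_\omega\omega\,\mathrm{Tr}\{[\mathcal L,v]\,\mathcal NR\}+\mathcal W_{el},\qquad
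\mathcal W_{el}=-\frac14\int_\omega\frac1\omega\int d\epsilon\;\mathrm{Tr}\{[\mathcal L,v]E\,\mathcal D[\mathcal L,Y]R\}.\tag{5.11}$$

For the remainder of $\mathcal W_1$ we use

$$\langle(K-i\mathcal DM_{\mathcal N}\psi)\bar K\rangle=\frac{\mathcal GM_{\mathcal N}R^\dagger}{\omega},\qquad R^\dagger\mathcal D^{\dagger-1}=i\omega\,\mathcal G^\dagger(\nu-C).$$

This gives $i\int_\omega\omega^2\,\mathrm{Tr}\{(\nu-C)v\,\mathcal GM_{\mathcal N}\mathcal G^\dagger\}$. Under $\omega\to-\omega$, the operator $\mathcal GM_{\mathcal N}\mathcal G^\dagger$ goes into minus its transpose, so only the commutator $[C,v]$ survives. Altogether,

$$\mathcal W=\mathcal P[\mathcal G]-\mathcal P[\mathcal D]+\mathcal W_{el},\tag{5.12}$$

$$\mathcal P[\mathcal G]=\frac12\int_\omega\omega\,\mathrm{Tr}\big\{[\mathcal L,v]\,\mathcal N\mathcal G-i\omega[C,v]\,\mathcal GM_{\mathcal N}\mathcal G^\dagger\big\}.\tag{5.13}$$

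For the ghost, $C=\nu$ and the commutator $[C,v]$ vanishes.

It remains to identify $\mathcal P$. In the model (2.1), the Joule power weighted with $v$ is

$$(v,P)=\int_\omega\omega\,\mathrm{Re\,Tr}\{M_v\mathcal GM_{\mathcal N}\mathcal G^\dagger-M_{v\mathcal N}\mathcal G\}.$$

Appendix A gives the two identities

$$2M_v=v\mathcal G^{-1}+\mathcal G^{\dagger-1}v-i\omega[C,v],\qquad M_{\mathcal N}v-M_{v\mathcal N}=\tfrac12[\mathcal L,v]\,\mathcal N .$$

Substituting them reproduces Eq. (5.13). Thus $\mathcal P=(v,P)$, with $P$ given by Eq. (2.4).

### D. Linear response and the triplet channel

For a small bias on contact $b$, the zeroth-order solution is $h=h_0+u_b\,h_1$, with $h_0=\tanh(\epsilon/2T)$. Per unit bias, $h_1=\partial_Th_0$ for temperature and $h_1=-\partial_\epsilon h_0$ for chemical potential.

This solution has the local-equilibrium form, which local inelastic collisions leave unchanged. As in Ref. [5], the iteration is therefore not restricted to samples shorter than the energy relaxation length.

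The $\mathcal P$ terms give the kernel (3.4) directly. For the elastic term,

$$-\mathcal W_{el}=\frac12\int_0^\infty\frac{d\omega}{2\pi}\,\frac{J(\omega)}{\omega}\,\mathcal A_{ab},\qquad J=\int d\epsilon\;E\,(h_{1+}-h_{1-}).\tag{5.14}$$

For the particle current, the weight $\epsilon$ in Eq. (5.9) is replaced by 1. Then $\mathcal W_1$ is absent and $E$ becomes $h_++h_-$. Since now $\int EY\,d\epsilon=0$, only Eq. (5.14) remains. Appendix C gives

$$J_{\rm charge}=4\,\partial_\omega(\omega\mathcal N),\qquad J_{\rm heat}=\frac{\pi^2T}{3}J_{\rm charge}+\frac43\,\omega^2\partial_TN .\tag{5.15}$$

For the triplet channel, $\phi$ and $\eta$ carry a Pauli matrix, and $V_\rho$ is replaced by $F_0^\sigma/\nu$. The correlators are diagonal in the spin index, so commutators of Pauli matrices average to zero at this order. Each of the three components repeats the singlet calculation. Equations (3.2) and (3.3) follow.

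## VI. Derivation of the transport coefficients

### A. Infinite system

In a large sample, $u$ and $v$ vary slowly. The bulk parts of the kernels are then $\mathcal A\int\nabla v\cdot\nabla u$ and $\mathcal B\int\nabla v\cdot\nabla u$. Here $\mathcal B$ is the boson-minus-ghost moment of Sec. II B, and

$$\mathcal A=-\frac{4s^2}{d}\,\mathrm{Re}\int\frac{d^dq}{(2\pi)^d}\,q^2\,\mathcal D(q)R(q).\tag{6.1}$$

The bulk propagators do not contain $s_H$.

For a local capacitance $C=\nu/(1+F)$, the commutator $[C,v]$ vanishes, and Eq. (5.13) gives $\mathcal B_{ab}=-2\,\mathrm{Re\,Tr}\{[\mathcal L,v]uR\}$. If $R$ is symmetric, Eq. (A2) and an integration by parts reduce this to

$$\mathcal B_{ab}=2s\int d\mathbf r\;\nabla v\cdot\nabla u\;\mathrm{Re}\,R(\mathbf r,\mathbf r).\tag{6.2}$$

The momentum integrals give

$$\mathcal B=2\lambda_d\big[(1+F)^{1-d/2}-1\big],\qquad
\mathcal A=\frac{4\lambda_d}{d}\Big[\frac d2-\frac{1+F-(1+F)^{1-d/2}}{F}\Big],\tag{6.3}$$

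$$\lambda_d=\frac{\Omega_d}{(2\pi)^d}\,\frac{\pi\,(\omega/D)^{d/2-1}}{4\cos(\pi d/4)},$$

where $\Omega_d$ is the total solid angle.

Inserted into Eq. (3.3), these expressions reproduce both general-$d$ thermal corrections in Sec. VI of Ref. [5], which were obtained by a different method. (In the summary section of the preprint, the elastic term differs from those formulas by a factor 2 for $d=1$ and by a sign for $d=3$. We confirm the general-$d$ formulas.) The limit $d\to2$ gives Eq. (4.4).

For the Coulomb interaction in two dimensions we use Eq. (2.7). Both boson and ghost have $t=[1-i(q_0/q)^m]^{-1}$:

- For the boson, $m=1$ and $q_0=\omega/Dk$.
- For the ghost, $m=2$ and $q_0=\sqrt{\omega/D}$.

With a common upper limit $q_{\max}$, Eq. (2.7) gives $\pi^{-1}[\ln(q_{\max}/q_0)+m/4]$ for each. The difference is

$$\mathcal B^\rho=\frac1{2\pi}\Big[\ln\frac{Dk^2}{\omega}-\frac12\Big].\tag{6.4}$$

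The $-\frac12$ is absent from Eq. (6.2). It comes from the $[C,v]$ term, that is, from energy flowing in the electric field.

The integral (6.1) is dominated by $q\sim\sqrt{\omega/D}$, where the limit $F\to\infty$ applies. Thus $\mathcal A^\rho=-1/2\pi$. Averaging with Eq. (C2) gives Eq. (4.3).

### B. Short sample

A thin Corbino ring of circumference $W\gg\ell$ has no insulating edge. Hence $s_H$ drops out, $R$ is symmetric, and $u=v=x/\ell$.

All modes have $q\ge\pi/\ell$, so $\omega C^\rho/sq^2\lesssim\ell/\ell_p$ and we may set $C^\rho=0$. Expanding Eq. (6.2) in the modes $\sin(\pi nx/\ell)\,e^{ipy}$ gives

$$\mathcal B^\rho=\frac{W}{\pi\ell}\,\mathrm{Re}\sum_{n\ge1}\Big[\frac1n-\frac1{\sqrt{n^2+w^2}}\Big],\qquad w^2=-\frac{i\omega\ell^2}{\pi^2D}.\tag{6.5}$$

For $|w|\gg1$ the sum equals $\gamma+\ln(w/2)+O(1/w)$. The value per square is then

$$\mathcal B^\rho=\frac1{2\pi}\Big[\ln\frac{\omega\ell^2}{4\pi^2D}+2\gamma\Big].$$

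In Eq. (3.5) the factor $\mathcal D$ has range $\sqrt{D/\omega}\ll\ell$, so $\mathcal A^\rho$ keeps its bulk value $-1/2\pi$. Averaging with Eq. (C2) gives Eq. (4.5).

### C. Hall components at first order

The kernel (3.5) already contains two gradients. Its edge part is therefore negligible in a large sample, and its bulk part is symmetric. It gives no Hall term.

Let $\delta\mathcal T=\mathcal T^\alpha-\mathcal T^g$, and let primes denote evaluation at $\mathbf r'$. Equation (3.4) can be written as

$$\mathcal B_{ab}=\frac12\iint\delta\mathcal T\,(v-v')(u-u')+\frac12\iint\delta\mathcal T\,(v+v')(u-u').$$

The first term gives the bulk result. The second involves only the antisymmetric part of $\delta\mathcal T$, which is concentrated near insulating edges.

We expand the second term to first order in gradients. The normal derivative of $u$ drops out by Eq. (2.5). For an edge along $x$, what remains is

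$$c\oint v\,du=c\int\epsilon_{ij}\,\partial_iv\,\partial_ju\;d\mathbf r,\qquad c=\int dx\,dy\,dy'\,(x-x')\,\delta\mathcal T .\tag{6.6}$$

Thus $\kappa_{xy}-\mathrm L_0T\sigma_{xy}=(\pi T/6)\sum_\alpha\langle c^\alpha\rangle_T$. We now prove that $c=0$ at every frequency.

To isolate one edge, take a strip that is insulating at $y=0$ and has a contact along $y=W$. The contact edge is reflection symmetric, so it does not contribute to $c$ as $W\to\infty$. With $p$ the momentum along the strip, Parseval's identity gives

$$c=\int\frac{dp}{2\pi}\,i\,\mathrm{Tr}\big[S^{\alpha\dagger}\partial_pS^\alpha-S^{g\dagger}\partial_pS^g\big]=\frac i{2\pi}\int dp\;\partial_p\ln\det\big(S^\alpha S^{g\dagger}\big).\tag{6.7}$$

This is the flow of a unitary operator in the sense of Kitaev [21]. Related unitarity arguments have been used for the heat flux of dissipative quantum Hall edges [22].

The operator $S$ acts as the identity on the kernel of $\nabla^\dagger$. On gradients,

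$$S\,\nabla\chi=\nabla(1-2\mathcal GM_1)\chi=-\nabla\,\mathcal G\mathcal G^{\dagger-1}\chi .$$

It follows that $\det(S^\alpha S^{g\dagger})=\Xi^*/\Xi$, and

$$\Xi(p)=\det\big[1+i\omega(\nu-C_p)\mathcal D_p\big],\qquad c=\frac1\pi\big[\arg\Xi\big]_{p=-\infty}^{p=+\infty}.\tag{6.8}$$

Now deform $C\to\nu+\lambda(C-\nu)$, with $0\le\lambda\le1$. The operator $C_p$ is bounded, Hermitian and continuous in $p$. Two properties hold throughout the deformation.

1. The Hermitian part of $\mathcal G_p^{-1}$ is $M_1=s(p^2-\partial_y^2)$, which is strictly positive because of the contact. Hence $\Xi\ne0$.
2. The trace norm of $\mathcal D_p$ is at most $\mathrm{Tr}\,M_1^{-1}=O(W/s|p|)$. Hence $\Xi\to1$ as $|p|\to\infty$, uniformly in $\lambda$.

The winding number of $\Xi$ is therefore independent of $\lambda$. At $\lambda=0$ we have $\Xi=1$. So $c=0$ for every width, Hall angle and electrostatic environment.

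### D. Hall components to all orders

Under $\delta Q=[\Omega,Q]$, the gradient terms in the square bracket of Eq. (5.1) change by

$$4\,\mathrm{Tr}\,\partial_i\Omega\,(s\,Q\partial_iQ+s_H\epsilon_{ij}\partial_jQ).$$

The Hall part of the Noether current is thus linear in $Q$. The exact mean energy current has the form

$$j^\epsilon_i=j^d_i-s_H\epsilon_{ij}\partial_j\mathcal E,\qquad \mathcal E=-\frac14\int d\epsilon\;\epsilon\,\big[\langle Q^K\rangle-2\,\mathrm{sgn}\,\epsilon\big].\tag{6.9}$$

Here $\mathbf j^d$ comprises the $sQ\nabla Q$ term and the energy flux of the electric field. Inside the sample, both $\mathbf j^d$ and $\mathcal E$ receive interaction corrections. On a contact, $\mathcal E=\pi^2T^2/6$ exactly. The derivation has four steps.

*(i) Reduction to an equilibrium quantity.* By Eq. (5.3), $s_H$ enters perturbation theory only at insulating edges. Away from them the theory is reflection symmetric, so the bulk current $\mathbf j^d$ is parallel to $\nabla T$.

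Take a wide bar with insulating edges at $y=0$ and $y=W$, and integrate Eq. (6.9) across it. Up to terms that do not grow with $W$, each edge can be evaluated in equilibrium at its own temperature. The total current is

$$I=-\kappa_{xx}W\partial_xT+\mathcal J(T_0)-\mathcal J(T_W),\qquad \mathcal J(T)=s_H\,\mathcal E\big|_{y=0}+\int_{\rm edge}j^d_x\,dy .$$

Magnetization currents do not contribute to the current through a complete cross section [13]. Therefore

$$\kappa_{xy}=d\mathcal J/dT .\tag{6.10}$$

*(ii) An auxiliary strip.* Consider the strip of Sec. VI C in equilibrium. Near its contact edge, $j^d_x=0$ by reflection symmetry. Its total energy current is

$$I_{\rm eq}=\mathcal J(T)-s_H\,\frac{\pi^2T^2}{6}.\tag{6.11}$$

*(iii) The equilibrium current vanishes.* In equilibrium we may use the Matsubara form of the same model [19], expanded about $Q=\Lambda=\mathrm{sgn}\,\epsilon_n$.

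Replace $\partial_x$ by $\partial_x+a\,\partial_{\tilde t}$ throughout the action, including the electrostatic energy, where $\tilde t$ is imaginary time. By Noether's theorem, the derivative of the free energy per unit length at $a=0$ is proportional to $I_{\rm eq}$, Hall term included.

The matrix $\Lambda$ is invariant under time translations. The replacement therefore preserves both the boundary condition $Q=\Lambda$ and the saddle-point action.

In a diagram, the replacement changes the momentum of a line carrying frequency $\omega_i$ from $p_i$ to $p_i-a\omega_i$. Frequency is conserved at every vertex, so the shifted momenta obey the same conservation laws as the original ones. At fixed frequencies, the replacement is just a translation of the loop momenta.

Every diagram is thus independent of $a$, and $I_{\rm eq}=0$ to all orders. This is the sigma-model analogue of the Bloch theorem for energy currents proved by Kapustin and Spodyneiko [23]. Equations (6.10) and (6.11) now give

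$$\kappa_{xy}=\frac{\pi^2T}{3}\,s_H .\tag{6.12}$$

*(iv) Charge transport.* Step (i) also applies to the particle current, with $\mathcal E$ replaced by the zeroth energy moment of $\langle Q^K\rangle$.

The action (5.3) is invariant under $h\to-h^T$, $z\to-z^T$, $\phi\to-\phi^T$, $\eta\to-\eta^T$. This particle-hole symmetry makes the thermoelectric coefficients vanish. In equilibrium, it also makes the particle analogue of $\mathbf j^d$ vanish and sets the zeroth moment equal to the chemical potential everywhere.

Hence $\sigma_{xy}=e^2s_H$, which is the known absence of perturbative corrections [11,19]. Together with Eq. (6.12), this gives Eq. (4.1).

## VII. Conclusions

Interactions in a diffusive metal violate the Wiedemann–Franz law only in its longitudinal components. The Hall components obey it to all orders in $1/g$. The reason is that the Hall current is a total derivative, whose edge contribution is fixed by the absence of a net energy current in equilibrium. At first order, the same conclusion follows independently from the vanishing of a winding number.

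Equation (3.3) extends the boson and ghost description of Catelani and Aleiner to any shape, number of terminals, Hall angle and electrostatic environment. It fixes the constant under the Coulomb logarithm. It also shows that in a finite sample this logarithm stops growing on cooling and then decreases.

Our longitudinal results are of first order in $1/g$, and our microscopic results require $T\tau\ll1$. For $T\tau\gtrsim1$, inelastic collisions affect the thermal Hall coefficient [12], and Eq. (4.1) should not be expected to hold.

## Appendix A: Product rules

Let $\chi_1$ and $\chi_2$ vanish on the contacts. Applying the Leibniz rule to Eq. (2.2) and using $s_{ij}+s_{ji}=2s\delta_{ij}$, we find for any $f$

$$\big(\chi_1,(f\mathcal L^T+\mathcal Lf)\chi_2\big)=2(\chi_1,M_f\chi_2)+(\chi_1\chi_2,\mathcal Lf),\tag{A1}$$

$$\begin{aligned}(\chi_1,[\mathcal L,f]\chi_2)&=(\chi_1\chi_2,\mathcal Lf)-2s\int\chi_1\nabla f\cdot\nabla\chi_2\\&=-(\chi_1\chi_2,\mathcal L^Tf)+2s\int\chi_2\nabla f\cdot\nabla\chi_1 .\end{aligned}\tag{A2}$$

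If $\mathcal Lu=0$, the first line of Eq. (A2) gives $[\mathcal L,u]=-2s\nabla u\cdot\nabla$.

If $\mathcal L^Tv=0$, then Eq. (A1) with $\hat s\to\hat s^T$ and the second line of Eq. (A2) give

$$v\mathcal L+\mathcal L^Tv=2M_v,\qquad M_fv-M_{vf}=\tfrac12[\mathcal L,v]f .\tag{A3}$$

Finally, $\mathcal Lh_\pm=0$ implies that the function $\mathcal LX$ equals $2s\nabla h_+\cdot\nabla h_-$. Equation (A1) then yields the operator identity

$$X\mathcal D^{\dagger-1}+\mathcal D^{-1}X=2M_X+2s\,\nabla h_+\cdot\nabla h_- .\tag{A4}$$

## Appendix B: Correlators of the potential

In the quadratic part of Eq. (5.3), integration over $\delta h$ imposes Eq. (5.5).

The term $i\nu z[\phi,h]$ and the last term of Eq. (5.1) combine into $2i\int_\omega(\bar\eta,U^{-1}\phi)$, where

$$U^{-1}=V_\rho^{-1}+\nu+i\omega\nu^2\mathcal D .$$

The terms quadratic in $\eta$ are

$$-\frac14\int_\omega\int d\epsilon\,\big(\bar\psi,\,[s\nabla h_+\cdot\nabla h_--\mathcal D^{-1}X]\,\psi\big).$$

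Symmetrizing in $\omega$ and using Eqs. (A4) and (5.4) reduces them to $\frac12\int_\omega\omega\,(\bar\psi,M_{\mathcal N}\psi)$. Therefore

$$i\mathcal S=\int_\omega\big[2i(\bar\eta,U^{-1}\phi)-2\nu^2\omega\,(\bar\eta,\mathcal DM_{\mathcal N}\mathcal D^\dagger\eta)\big].$$

The corresponding correlators are

$$\langle\phi\bar\eta\rangle=\tfrac i2U,\qquad\langle\phi\bar\phi\rangle=\nu^2\omega\,U\mathcal DM_{\mathcal N}\mathcal D^\dagger U^\dagger,\qquad\langle\eta\bar\eta\rangle=0 .$$

Since $\nu-C=\nu^2(V_\rho^{-1}+\nu)^{-1}$, the resolvent identity gives $R=-i\omega\nu^2\mathcal DU\mathcal D$. Equation (5.7) follows.

## Appendix C: Energy and frequency integrals

Let $\mathcal N=\coth(\omega/2T)$ and $m_n=\int d\epsilon\,\epsilon^n\,h_0'(\epsilon)\,h_0(\epsilon+\omega)$. The standard Fermi integrals, listed in an equivalent form in Sec. VI of Ref. [5], are

$$m_0=2\,\partial_\omega(\omega\mathcal N),\qquad m_1=-\omega^2\partial_\omega\mathcal N,\qquad m_2=\frac{\pi^2T^2}{3}m_0+\frac23\,\omega^3\partial_\omega\mathcal N .\tag{C1}$$

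Shifting $\epsilon$ in Eq. (5.14) and using $\partial_Th_0=-\epsilon h_0'/T$ gives

$$J_{\rm charge}=2m_0,\qquad J_{\rm heat}=\frac2T\,(m_2+\omega m_1).$$

With $\omega\,\partial_\omega\mathcal N=-2T\,\partial_TN$, this is Eq. (5.15).

Differentiating $\int_0^\infty dx\,x^ne^x/(e^x-1)^2=\Gamma(n+1)\zeta(n)$ at $n=2$ gives

$$\Big\langle\ln\frac\omega T\Big\rangle_T=\frac32-\gamma+\frac{\zeta'(2)}{\zeta(2)}\approx0.353 .\tag{C2}$$
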